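\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator*{\LIM}{LIM}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Nonautonomous Kolmogorov equations by comparison]{Nonautonomous Kolmogorov equations with unbounded coefficients: proofs by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kunze, Lorenzi and Lunardi that a nonautonomous Kolmogorov equation with unbounded coefficients and a Lyapunov function has a unique bounded classical solution for each initial datum in $C_b(\R^d)$. One barrier estimate yields existence, uniqueness and continuity at the initial time. The only external tools are the weak maximum principle and the solvability of the Dirichlet problem in a bounded cylinder. Comparison arguments also give short proofs of the continuity of the evolution family, of the uniform and pointwise gradient estimates, and of the existence of an evolution system of measures.
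\end{abstract}

\maketitle

\section{Introduction and summary}

A diffusion process whose drift or covariance grows at infinity leads to a parabolic equation with unbounded coefficients. Indeed, It\^o's formula connects the expectations of functions of a solution of
\[
dX_t=\mu(t,X_t)\,dt+\sigma(t,X_t)\,dW_t
\]
with the backward Kolmogorov equation. After a reversal of time, the latter takes the form
\begin{equation}\label{cauchy}
\left\{\begin{array}{ll}
u_t(t,x)=\A(t)u(t,x), & (t,x)\in(s,+\infty)\times\R^d,\\[1mm]
u(s,x)=f(x), & x\in\R^d,
\end{array}\right.
\end{equation}
where
\[
\A(t)\zeta=\tr\bigl(Q(t,\cdot)D^2\zeta\bigr)+\langle b(t,\cdot),\nabla\zeta\rangle .
\]
Here $s$ and $t$ belong to an interval $I$, which is $\R$ or a right halfline. The general analytic theory of \eqref{cauchy} was started by Kunze, Lorenzi and Lunardi \cite{KLL}. We adopt their assumptions on $Q=(q_{ij})$ and $b=(b_i)$, which are in force throughout.

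\begin{hyp}\label{hyp1}
\begin{itemize}
\item[(i)] For some $\alpha\in(0,1)$, all the entries of $Q$ and $b$ are in $C^{\alpha/2,\alpha}_{\rm loc}(I\times\R^d)$.
\item[(ii)] $Q$ is symmetric and $Q(t,x)\ge\eta(t,x)\Id$, where $\eta_0:=\inf_{I\times\R^d}\eta>0$.
\item[(iii)] To each bounded interval $J\subset I$ there correspond $\lambda>0$ and $\varphi\in C^2(\R^d)$ such that $\varphi(x)\to+\infty$ as $|x|\to+\infty$ and $\A(t)\varphi\le\lambda\varphi$ for $t\in J$.
\end{itemize}
\end{hyp}

Adding a positive constant to $\varphi$ preserves (iii), so we always take $\varphi\ge1$ there.

The main theorem of \cite{KLL}, on which the rest of that paper is built, is Theorem 2.2. It says that \eqref{cauchy} has exactly one bounded classical solution for every $f\in C_b(\R^d)$, and that this solution is bounded by $\|f\|_\infty$. Further proofs, which allow a potential term, are in \cite[Theorem 2.3]{Lor}, \cite[Theorem 2.3]{AL1} and \cite[Section 2]{AL2}. All four proofs solve problems in balls with homogeneous boundary conditions, and pass to the limit by interior Schauder estimates and compactness. For a general $f$ this gives convergence only for $t>s$, so a second argument is needed to recover the initial datum. In \cite{KLL,Lor,AL1} one goes through three successive classes of data and localizes. In \cite{AL2} one uses a cutoff, the variation of constants formula and a local gradient bound.

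\medskip
In Section \ref{sect-2} we prove the theorem without either of these two stages. We prescribe $f$ on the lateral boundary as well, and use the Lyapunov function for existence and not only for uniqueness. The approximations then form a Cauchy sequence, locally uniformly \emph{up to $t=s$}. The maximum principle identifies their limit with the solution of a Dirichlet problem. Thus we treat all data at once, estimate no derivative and extract no subsequence. Schauder theory is present only inside the classical solvability theorem for a bounded cylinder, from which the earlier proofs also start.

The ingredients are old. Comparing solutions in expanding cylinders through an auxiliary function is a method associated with Krzy\.za\'nski (see \cite{Kr}), and the barrier is the one in Khasminskii's nonexplosion test \cite{Kh}. The identification of the limit follows the usual proof of Harnack's first convergence theorem. Our point is that together they suffice under Hypothesis \ref{hyp1}. Unlike the arguments of \cite{Lor,AL2}, ours says nothing about existence when condition (iii) is dropped.

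\medskip
The remaining sections treat the other principal results of \cite{KLL} in the same spirit. In Section \ref{sect-3} we represent the evolution family $\{G(t,s)\}$ by probability kernels, without Green functions. We also show that $(G(t,s)f)(x)$ is jointly continuous, using Hypothesis \ref{hyp1} only.

Section \ref{sect-4} contains the gradient estimates. The uniform ones hold under the following condition.

\begin{hyp}\label{hyp2}
$Q$ and $b$ are of class $C^1$ in $x$, and there are continuous functions $k,\rho$ on $I$ such that, in $I\times\R^d$,
\[
\langle\nabla_xb\,e,e\rangle\le k(t),\qquad |D_hq_{ij}|\le\rho(t)\eta,
\]
for all unit vectors $e$ and all indices $h,i,j$.
\end{hyp}

For the pointwise estimate with exponent $p\in(1,+\infty)$ we use a single condition, which covers both alternatives considered in \cite{KLL} (see Remark \ref{constants}).

\begin{hyp}\label{hyp3}
$Q$ and $b$ are of class $C^1$ in $x$, and there is $K\in\R$ such that, in $I\times\R^d$ and for all unit vectors $e$,
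\[
\langle\nabla_xb\,e,e\rangle+\frac{|\partial_eQ|^2}{4\eta\min\{p-1,1\}}\le K .
\]
\end{hyp}

The proofs in \cite{KLL} use Bernstein's method. They involve Neumann problems, third derivatives of the solution and a separate proof that the gradient is continuous at $t=s$. We compare the values of the solution at two points instead. This avoids those three items, as well as the H\"older continuity of the derivatives of the coefficients. The technique is due to Ishii and Lions \cite{IL}. For unbounded coefficients it was developed by Porretta and Priola \cite{PP}, following the coupling argument of Priola and Wang \cite{PW}, and Lemma \ref{twopoint} is a variant of their computation. Their basic condition splits off a fixed multiple of the identity from $Q$. We let the multiple depend on the two points, in order to handle an unbounded $\eta$. The passage to the pointwise estimate is modelled on Kuwada's duality \cite{Ku}.

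\medskip
In Section \ref{sect-5} we construct an evolution system of measures under the dissipativity condition of \cite{KLL}.

\begin{hyp}\label{hyp4}
There are $t_0\in I$, $a,c>0$ and a nonnegative $\varphi\in C^2(\R^d)$, tending to $+\infty$ at infinity, such that $\A(t)\varphi\le a-c\varphi$ for $t\ge t_0$.
\end{hyp}

A supersolution replaces the differentiation of $G(t,s)$ with respect to $s$ and the integral inequalities of \cite{KLL}. A generalized limit replaces time averages, Prokhorov's theorem and the diagonal procedure. Generalized limits are a familiar tool for producing invariant measures, see e.g.\ \cite{CG,LR}. The last section tests the constants on an example. We do not revisit the results of \cite{KLL} on positivity of the kernels, asymptotic behaviour and the evolution semigroup.

\subsection*{Notations}
$B_b(\R^d)$ and $C_b(\R^d)=C^0_b(\R^d)$ are the spaces of bounded Borel and bounded continuous functions, with the norm $\|\cdot\|_\infty$. The norm of $C^1_b(\R^d)$ is $\|f\|_\infty+\|\nabla f\|_\infty$. The subscript $c$ indicates compact support. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm. We write $\partial_e$ for the spatial derivative in the direction $e$, $B_n$ for the open ball with centre $0$ and radius $n$, and $\varphi\wedge n$ for $\min\{\varphi,n\}$.

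\section{Solutions in $C_b(\R^d)$}\label{sect-2}

Fix $s\in I$ and $T>s$. Put $D_n=(s,T]\times B_n$, and let $\Gamma_n=\overline{D_n}\setminus D_n$ be its parabolic boundary. A \emph{subsolution} in $D_n$ is a function $w\in C(\overline{D_n})\cap C^{1,2}(D_n)$ with $w_t\le\A(t)w$. Supersolutions and solutions are defined accordingly, and the same terms are used in the strip $(s,T]\times\R^d$.

By Hypothesis \ref{hyp1}(i)--(ii), the operator has H\"older coefficients and is uniformly parabolic in $\overline{D_n}$. Hence two classical facts apply, see \cite[Chapter 2, Section 2]{Fr} and \cite[Chapter 3, Section 4]{Fr}.
\begin{itemize}
\item[(MP)] A subsolution in $D_n$ attains its maximum on $\Gamma_n$.
\item[(DP)] Every continuous function on $\Gamma_n$ is the boundary value of a solution in $D_n$.
\end{itemize}

Take $\varphi\ge1$ and $\lambda$ from Hypothesis \ref{hyp1}(iii) with $J=[s,T]$, and set
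\[
V(t,x)=e^{\lambda(t-s)}\varphi(x),\qquad m_n=\min_{|x|=n}\varphi(x).
\]
Then $V$ is a supersolution and $m_n\to+\infty$.

\begin{lem}\label{barrier}
Let $w$ be a subsolution in $D_n$ such that $w(s,\cdot)\le0$ and $w\le M$, where $M\ge0$. Then $w\le MV/m_n$ in $\overline{D_n}$.
\end{lem}

\begin{proof}
The subsolution $w-MV/m_n$ is nonpositive on $\Gamma_n$. Apply (MP).
\end{proof}

Letting $n\to+\infty$ gives the maximum principle in the strip.

\begin{cor}\label{maximum}
If a subsolution in $(s,T]\times\R^d$ is bounded above and is nonpositive at $t=s$, then it is nonpositive everywhere.
\end{cor}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $s\in I$ and $f\in C_b(\R^d)$. Problem \eqref{cauchy} has exactly one solution $u\in C_b([s,+\infty)\times\R^d)\cap C^{1,2}((s,+\infty)\times\R^d)$, and
\[
\|u(t,\cdot)\|_\infty\le\|f\|_\infty,\qquad t\ge s.
\]
\end{thm}

\begin{proof}
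By Corollary \ref{maximum}, there is at most one bounded solution in each strip. It therefore suffices to find, for each $T>s$, a solution in $(s,T]\times\R^d$ with datum $f$ and bounded by $\|f\|_\infty$. Solutions for different values of $T$ will agree where both are defined.

Let $u_n$ be the solution in $D_n$ with $u_n(t,x)=f(x)$ on the whole of $\Gamma_n$. By (MP), $|u_n|\le\|f\|_\infty$. For $l>n$, Lemma \ref{barrier} applied to $\pm(u_l-u_n)$ gives
\[
|u_l-u_n|\le\frac{2\|f\|_\infty}{m_n}\,V\qquad\text{in }\overline{D_n}.
\]
So $(u_n)$ converges uniformly on compact subsets of $[s,T]\times\R^d$. Its limit $u$ is continuous, $u(s,\cdot)=f$ and $|u|\le\|f\|_\infty$.

Fix $j$, and let $v$ be the solution in $D_j$ that equals $u$ on $\Gamma_j$. For $n\ge j$, (MP) gives
\[
\max_{\overline{D_j}}|v-u_n|=\max_{\Gamma_j}|u-u_n|,
\]
and the right side tends to $0$. Hence $u=v$ in $D_j$. Since $j$ is arbitrary, $u$ is of class $C^{1,2}$ and satisfies the equation in $(s,T]\times\R^d$.
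\end{proof}

For $t\ge s$ we write $G(t,s)f=u(t,\cdot)$. By Theorem \ref{main} and Corollary \ref{maximum}, $G(t,s)$ is a positive linear contraction of $C_b(\R^d)$ that fixes the constants, and
\begin{equation}\label{law}
G(t,r)G(r,s)=G(t,s),\qquad s\le r\le t.
\end{equation}

\section{Kernels and continuity of the evolution family $\{G(t,s)\}$}\label{sect-3}

The next lemma will produce both the transition kernels and the evolution system of measures.

\begin{lem}\label{riesz}
Let $\varphi\ge0$ be continuous and tend to $+\infty$ at infinity. Let $\ell$ be a positive linear functional on $C_b(\R^d)$ such that $\ell(1)=1$ and $\ell(\varphi\wedge n)\le M$ for all $n$. Then $\ell$ is the integral with respect to a unique Borel probability measure $\mu$, and $\int\varphi\,d\mu\le M$.
\end{lem}

\begin{proof}
By the Riesz theorem, a unique finite Borel measure $\mu$ represents $\ell$ on $C_c(\R^d)$. The functions $\chi_n=1-(\varphi\wedge n)/n$ belong to $C_c(\R^d)$ and increase to $1$. For $f\in C_b(\R^d)$,
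\[
\Big|\ell(f)-\int\chi_nf\,d\mu\Big|=|\ell((1-\chi_n)f)|\le\frac{M\|f\|_\infty}{n}.
\]
Hence $\ell(f)=\int f\,d\mu$. Taking $f=1$ and $f=\varphi\wedge n$, with $n\to+\infty$, gives the other assertions.
\end{proof}

\begin{prop}\label{kernels}
For $s\le t$ in $I$ and $x\in\R^d$ there is a unique Borel probability measure $p_{t,s}(x,\cdot)$ such that
\begin{equation}\label{rep}
(G(t,s)f)(x)=\int_{\R^d}f(y)\,p_{t,s}(x,dy),\qquad f\in C_b(\R^d).
\end{equation}
If $\varphi\ge1$ and $\lambda$ correspond to an interval containing $[s,t]$, then
\begin{equation}\label{moment}
\int_{\R^d}\varphi(y)\,p_{t,s}(x,dy)\le e^{\lambda(t-s)}\varphi(x).
\end{equation}
Formula \eqref{rep} extends $\{G(t,s)\}$ to an evolution family in $B_b(\R^d)$.
\end{prop}

\begin{proof}
Corollary \ref{maximum} gives $G(\cdot,s)(\varphi\wedge n)\le V$. Thus Lemma \ref{riesz} applies to $\ell(f)=(G(t,s)f)(x)$, and yields \eqref{rep} and \eqref{moment}. The functions $f\in B_b(\R^d)$ for which the right side of \eqref{rep} is Borel in $x$ form a class that contains $C_b(\R^d)$ and is closed under bounded pointwise limits. This class is therefore all of $B_b(\R^d)$. The same reasoning extends \eqref{law}.
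\end{proof}

\begin{thm}
For $f\in C_b(\R^d)$, the function $(t,s,x)\mapsto(G(t,s)f)(x)$ is continuous in $\{(t,s)\in I\times I:t\ge s\}\times\R^d$.
\end{thm}

\begin{proof}
Let all times lie in a compact interval $J\subset I$, and let $G(t,s)$ be the identity for $t<s$. If $f\in C^2_c(\R^d)$, put $C=\sup_{t\in J}\|\A(t)f\|_\infty$. Corollary \ref{maximum}, applied to $\pm(G(t,s)f-f)-C(t-s)$, gives $\|G(t,s)f-f\|_\infty\le C(t-s)$ for $t\ge s$. With \eqref{law}, this implies
\[
\|G(t,s)f-G(t,s')f\|_\infty\le C|s-s'|,\qquad t,s,s'\in J.
\]
Since $(G(t,s)f)(x)$ is continuous in $(t,x)$ for each $s$, it is jointly continuous.

For a general $f$, the quotient $f/\varphi$ vanishes at infinity. Approximating it uniformly, we find $f_n\in C^2_c(\R^d)$ with $|f-f_n|\le\varphi/n$. By \eqref{moment}, $(G(t,s)f_n)(x)$ tends to $(G(t,s)f)(x)$ locally uniformly in $J\times J\times\R^d$.
\end{proof}

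\section{Gradient estimates}\label{sect-4}

In this section $Q$ and $b$ are of class $C^1$ in $x$, and $\nu(t,x)\ge\eta(t,x)$ is the least eigenvalue of $Q(t,x)$. Given $t$ and $x\ne y$, we write $r=|x-y|$ and $e=(x-y)/r$. A number $\theta\ge0$ is \emph{admissible} if $\theta<\nu(t,\cdot)$ on the segment $[x,y]$. For such $\theta$ we set
\[
S=(Q(t,\cdot)-\theta\,\Id)^{1/2},\qquad Z=S(x)-S(y),
\]
and, for a function $\psi=\psi(t,r)$,
\[
\cL_\theta\psi=(4\theta+|Ze|^2)\psi_{rr}+(|Z|^2-|Ze|^2)\frac{\psi_r}{r}+\langle b(t,x)-b(t,y),e\rangle\psi_r .
\]
The symmetric matrix $X=\partial_eS$ satisfies $SX+XS=\partial_eQ$. Hence
\[
|\partial_eQ|\,|X|\ge\tr(X\partial_eQ)=2\tr(XSX)\ge2\sqrt{\nu-\theta}\,|X|^2 .
\]
Integrating along the segment, we obtain
\begin{equation}\label{segment}
|Z|^2\le r^2\int_0^1\frac{|\partial_eQ|^2}{4(\nu-\theta)}\,d\sigma,\qquad
\langle b(t,x)-b(t,y),e\rangle=r\int_0^1\langle\nabla_xb\,e,e\rangle\,d\sigma,
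\end{equation}
where the integrands are evaluated at $(t,y+\sigma(x-y))$.

Both gradient estimates come from the following comparison.

\begin{lem}\label{twopoint}
Let $f,g\in C_b(\R^d)$ with $g\ge0$, and put $u=G(\cdot,s)f$, $v=G(\cdot,s)g$. Let $\psi\ge0$ be lower semicontinuous in $[s,T]\times[0,+\infty)$ and of class $C^{1,2}$ in $(s,T]\times(0,+\infty)$. Suppose that, whenever $t\in(s,T]$, $x\ne y$ and $\psi(t,r)<2\|f\|_\infty$, some admissible $\theta$ satisfies $\psi_t\ge\cL_\theta\psi$. If
\begin{equation}\label{comparison}
u(t,x)-u(t,y)\le v(t,x)+\psi(t,|x-y|),\qquad x,y\in\R^d,
\end{equation}
holds for $t=s$, then it holds for all $t\in[s,T]$.
\end{lem}

\begin{proof}
Let $W=e^{t-s}V$, so that $W_t-\A(t)W\ge W>0$. If \eqref{comparison} fails, then for small $\eps>0$ the upper semicontinuous function
\[
w=u(t,x)-u(t,y)-v(t,x)-\psi(t,|x-y|)-\eps W(t,x)-\eps W(t,y)
\]
takes a positive value. As $w\le2\|f\|_\infty-\eps\varphi(x)-\eps\varphi(y)$, it attains a positive maximum at some point $(t,x,y)$. Necessarily $t>s$, $x\ne y$ and $\psi(t,r)<2\|f\|_\infty$. Choose $\theta$ for this point.

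Let $R=\Id-2e\otimes e$, and consider the nonnegative $2d\times2d$ matrix
\[
P=\begin{pmatrix}S(x)\\ S(y)\end{pmatrix}\begin{pmatrix}S(x)& S(y)\end{pmatrix}
+\theta\begin{pmatrix}\Id\\ R\end{pmatrix}\begin{pmatrix}\Id& R\end{pmatrix}.
\]
Its diagonal blocks are $Q(t,x)$ and $Q(t,y)$. So, at our point, the operator
\[
\mathcal P=\tr(PD^2_{(x,y)})+\langle b(t,x),\nabla_x\rangle+\langle b(t,y),\nabla_y\rangle
\]
acts as $\A(t)$ on functions of $x$ alone and on functions of $y$ alone. On $\psi(t,|x-y|)$ its second order part equals $\tr((Z^2+4\theta\,e\otimes e)H)$, where
\[
H=\psi_{rr}\,e\otimes e+\frac{\psi_r}{r}(\Id-e\otimes e).
\]
Thus $\mathcal P\psi=\cL_\theta\psi$, and consequently $w_t-\mathcal Pw<0$. But at a maximum we have $w_t\ge0$ and $\mathcal Pw\le0$, a contradiction.
\end{proof}

We begin with the uniform estimates, which are those of \cite[Theorem 4.1]{KLL}.

\begin{thm}\label{uniform}
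Assume Hypothesis \ref{hyp2}. For $s\in I$ and $T>s$ there is $C>0$ such that, for $s<t\le T$,
\begin{itemize}
\item[(i)] $\|\nabla G(t,s)f\|_\infty\le C\|f\|_{C^1_b(\R^d)}$ if $f\in C^1_b(\R^d)$;
\item[(ii)] $\|\nabla G(t,s)f\|_\infty\le C(t-s)^{-1/2}\|f\|_\infty$ if $f\in C_b(\R^d)$.
\end{itemize}
\end{thm}

\begin{proof}
Choose $k_0\ge0$ and $\kappa\ge1$ such that $k\le k_0$ and $d^{3/2}\rho\le\kappa$ in $[s,T]$. Then $|\partial_eQ|\le\kappa\nu$. Put $\delta=1/(2\kappa)$ and $M=\kappa^2+k_0/\eta_0$.

Suppose that $0<r<\delta$, and let $\nu^*$ be the maximum of $\nu(t,\cdot)$ on $[x,y]$. Two values of $Q$ on this segment differ in norm by at most $\kappa\nu^*r\le\nu^*/2$, so $\nu\ge\nu^*/2$ there. Hence $\theta=\nu^*/4$ is admissible, and \eqref{segment} gives $|Z|^2\le\kappa^2\nu^*r^2$. If $\psi$ is nondecreasing and concave in $r$, it follows that
\begin{equation}\label{concave}
\cL_\theta\psi\le\nu^*(\psi_{rr}+Mr\psi_r).
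\end{equation}

Let $f\in C^j_b(\R^d)$, with $j\in\{0,1\}$. Set $\tau=t-s+j$, $\tau_1=T-s+1$ and
\[
\psi(t,r)=NE\Big(\frac{r}{\sqrt\tau}\Big),\qquad E(\xi)=\int_0^\xi e^{-\beta z^2}dz,
\]
where
\[
2\beta=M\tau_1+\frac1{2\eta_0},\qquad N=\frac{2\|f\|_{C^j_b(\R^d)}}{E(\delta/\sqrt{\tau_1})}.
\]
When $\tau=0$, let $\psi$ be $NE(+\infty)$ for $r>0$ and $0$ for $r=0$. This makes $\psi$ lower semicontinuous.

For $r\ge\delta$ we have $\psi\ge2\|f\|_\infty$. For $0<r<\delta$ and $t>s$, \eqref{concave} gives
\[
\cL_\theta\psi\le-\nu^*(2\beta-M\tau)\frac{r\psi_r}{\tau}\le-\frac{r\psi_r}{2\tau}=\psi_t .
\]
Moreover, $f(x)-f(y)\le\psi(s,r)$. This is clear if $r\ge\delta$ or $j=0$. If $j=1$ and $r<\delta$, concavity gives $\psi(s,r)\ge rNE(\delta)/\delta\ge r\|\nabla f\|_\infty$. Lemma \ref{twopoint}, with $g=0$, now yields
\[
|(G(t,s)f)(x)-(G(t,s)f)(y)|\le\psi(t,r)\le\frac{N|x-y|}{\sqrt{t-s+j}},
\]
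which proves both statements.
\end{proof}

We turn to the pointwise estimate.

\begin{thm}\label{pointwise}
Let $p\in(1,+\infty)$ and assume Hypothesis \ref{hyp3}. Then
\begin{equation}\label{grad}
|\nabla G(t,s)f|^p\le e^{pK(t-s)}G(t,s)|\nabla f|^p,\qquad t\ge s,\quad f\in C^1_b(\R^d).
\end{equation}
\end{thm}

\begin{proof}
Let $p'=p/(p-1)$, and recall that $\sup_z(\langle\xi,z\rangle-|z|^{p'}/p')=|\xi|^p/p$. Define
\[
g_n(x)=\sup_{z\in\R^d}\Big\{n\big(f(x)-f(x-z/n)\big)-\frac{|z|^{p'}}{p'}\Big\}.
\]
Then $0\le g_n\le\|\nabla f\|_\infty^p/p$, and only the ball $|z|\le(p'\|\nabla f\|_\infty)^{p-1}$ contributes to the supremum. Hence $g_n$ is continuous, and $g_n\to|\nabla f|^p/p$ pointwise.

Take $g=g_n/n$ and $\psi=e^{p'K(t-s)}(nr)^{p'}/(np')$. Inequality \eqref{comparison} holds at $t=s$ by the definition of $g_n$. Since $\max\{p'-1,1\}=1/\min\{p-1,1\}$, formula \eqref{segment} and Hypothesis \ref{hyp3} give
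\[
\cL_0\psi\le\frac{p'\psi}{r^2}\Big(\max\{p'-1,1\}|Z|^2+\langle b(t,x)-b(t,y),x-y\rangle\Big)\le p'K\psi=\psi_t .
\]
So Lemma \ref{twopoint} applies to $u=G(\cdot,s)f$. For $t>s$ and $y=x-z/n$ it reads
\[
n\big(u(t,x)-u(t,x-z/n)\big)-e^{p'K(t-s)}\frac{|z|^{p'}}{p'}\le(G(t,s)g_n)(x).
\]
Let $n\to+\infty$, using dominated convergence in \eqref{rep}, and then take the supremum over $z$. The left side becomes $e^{-pK(t-s)}|\nabla_xu(t,x)|^p/p$, and the right side becomes $(G(t,s)|\nabla f|^p)(x)/p$.
\end{proof}

\begin{rem}\label{constants}
The three cases of \cite[Theorem 4.5]{KLL} follow, with the same constants $\sigma_p=pK$. We use the inequality $|\partial_eQ|^2\le d^3\max_{h,i,j}|D_hq_{ij}|^2$.
\begin{itemize}
\item[(i)] If $\langle\nabla_xb\,e,e\rangle\le r_0(t,x)$ and $|D_hq_{ij}|\le\rho\eta$, then for $p\ge p_0>1$ we may take
\[
K=\sup_{I\times\R^d}\Big(r_0+\frac{d^3\rho^2\eta}{4\min\{p_0-1,1\}}\Big),
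\]
provided that this is finite.
\item[(ii)] If $\langle\nabla_xb\,e,e\rangle\le k_0$ and $|D_hq_{ij}|\le\rho_0\sqrt\eta$, with constants $k_0$ and $\rho_0$, we may take $K=k_0+d^3\rho_0^2/(4\min\{p-1,1\})$ for every $p>1$.
\item[(iii)] If, in case (ii), $Q$ is independent of $x$, then $K=k_0$ works for all $p>1$. Letting $p\to1$ gives \eqref{grad} for $p=1$.
\end{itemize}
\end{rem}

\section{Evolution systems of measures}\label{sect-5}

\begin{defn}
Borel probability measures $(\mu_t)_{t\in I}$ form an \emph{evolution system of measures} for $\{G(t,s)\}$ if
\begin{equation}\label{invariance}
\int_{\R^d}G(t,s)f\,d\mu_t=\int_{\R^d}f\,d\mu_s,\qquad s<t,\quad f\in B_b(\R^d).
\end{equation}
\end{defn}

The following is \cite[Theorem 5.4]{KLL}, with an explicit bound. Its proof does not use Section \ref{sect-4}.

\begin{thm}\label{measures}
Under Hypothesis \ref{hyp4}, $\{G(t,s)\}$ has an evolution system of measures such that
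\[
\int_{\R^d}\varphi\,d\mu_t\le\frac ac,\qquad t\ge t_0.
\]
\end{thm}

\begin{proof}
For $s\ge t_0$, the function $e^{-c(t-s)}\varphi+\frac ac(1-e^{-c(t-s)})$ is a nonnegative supersolution that equals $\varphi$ at $t=s$. By Corollary \ref{maximum},
\begin{equation}\label{dissip}
G(t,s)(\varphi\wedge n)\le e^{-c(t-s)}\varphi+\frac ac,\qquad t\ge s\ge t_0.
\end{equation}

The Hahn--Banach theorem provides a linear functional $\LIM$ on bounded real sequences that is dominated by $\limsup$. It then lies between $\liminf$ and $\limsup$, and ignores any finite number of terms. For $s\in I$ define
\[
\ell_s(f)=\LIM_{j\to+\infty}(G(j,s)f)(0),\qquad f\in C_b(\R^d).
\]
This functional is positive, $\ell_s(1)=1$, and by \eqref{law}
\begin{equation}\label{consistent}
\ell_t(G(t,s)f)=\ell_s(f),\qquad s\le t.
\end{equation}

If $s\ge t_0$, then \eqref{dissip} gives $\ell_s(\varphi\wedge n)\le a/c$. By Lemma \ref{riesz}, $\ell_s$ is represented by a probability measure $\mu_s$ with $\int\varphi\,d\mu_s\le a/c$. If $s<t_0$, then \eqref{consistent} shows that $\ell_s$ is represented by $\mu_s=\int p_{t_0,s}(x,\cdot)\,\mu_{t_0}(dx)$. Now \eqref{consistent} is \eqref{invariance} for continuous $f$. It extends to $B_b(\R^d)$ by bounded pointwise limits.
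\end{proof}

\begin{rem}
For $p\in[1,+\infty)$, \eqref{rep} and Jensen's inequality give $|G(t,s)f|^p\le G(t,s)|f|^p$. By \eqref{invariance}, $G(t,s)$ therefore extends to a contraction from $L^p(\mu_s)$ into $L^p(\mu_t)$.
\end{rem}

\section{An example}

Consider $\A(t)=\Delta-\langle x,\nabla\rangle$. Hypothesis \ref{hyp1} holds with $\varphi=1+|x|^2$, Hypothesis \ref{hyp3} holds with $K=-1$, and Hypothesis \ref{hyp4} holds with $\varphi=|x|^2$, $a=2d$ and $c=2$. If $\gamma$ is the standard Gaussian measure, Mehler's formula reads
\[
(G(t,s)f)(x)=\int_{\R^d}f\big(e^{-(t-s)}x+\sqrt{1-e^{-2(t-s)}}\,y\big)\,\gamma(dy).
\]
The construction in Theorem \ref{measures} thus gives $\mu_t=\gamma$, whose second moment is $d=a/c$. Moreover, for $f(x)=n\sin(x_1/n)$, both sides of \eqref{grad} tend to $e^{-p(t-s)}$ as $n\to+\infty$. So neither the bound $a/c$ nor the exponent $pK$ can be lowered in general.

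\end{document}
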